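\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{microtype}
\hypersetup{colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PV}{\mathsf{PV}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\bit}{\mathit{bit}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{\bf Leftmost plays and local witness models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heil and M\"uller showed, under a hardness assumption on student-teacher computations, that every model of true arithmetic has a proper 1-elementary end extension that is a local witness model. Their proof rests on a definable analogue of selective ultrafilters. We give a short proof from the compactness theorem. The model is read off the leftmost among the long plays against one universal student.
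\end{abstract}

\section{Introduction}

Let $\PV$ be the countable language that has $<$ and a symbol for each polynomial time function (cf.~\cite{cook}), and let $\forall\PV$ be the set of universal sentences true in the standard $\PV$-structure $\N$. Heil and M\"uller \cite{hm} recently proved that certain models of $\forall\PV$ of interest in proof complexity can be obtained as end extensions. This note gives a simpler proof of their theorem.

\paragraph{Proof complexity generators}
Write $|x|$ for the binary length of $x$, and $\bit(x,i)$ for its $i$th bit. As in \cite{hm}, by a {\em generator} we mean a function $g:\N\to\N$ with $|g(x)|=|x|{+}1$ for all~$x$. Its {\em bitgraph} consists of the triples $\langle x,i,\bit(g(x),i)\rangle$ with $i\le|x|$. Generators were proposed in \cite{abrw,krawphp} as a source of hard tautologies; see \cite{krapcg} for an account. Kraj\'i\v{c}ek \cite{krajml} conjectures that for some generator $g$ with bitgraph in $\NP$, no infinite $R\in\NP$ avoids the range $\im(g)$. This would imply $\NP\neq\coNP$.

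\paragraph{Local witness models}
One can ask whether an instance of the conjecture holds at least in some model of $\forall\PV$. The formula ``$g(x)\in R$'', displayed in Section~\ref{sec:lwm}, says that there is $y\in R$ such that the agreement of $g(x)$ and $y$ at each single bit has a witness.

\begin{df}
A model of $\forall\PV$ that satisfies $\exists x\,\text{``}g(x)\in R\text{''}$ is called a {\em local witness model for $g$ and $R$}.
\end{df}

The relevant hardness assumption concerns the following task $(\mathrm T_b)$, where $b\notin\im(g)$ has length $n{+}1$. A student is given $x$ of length $n$ and looks for a position where $g(x)$ and $b$ differ. In each round he names some $i\le n$. He wins if the $i$th bits differ; otherwise a teacher replies with an $\NP$-witness of their agreement. The student consists of one circuit per round, whose inputs are $x$ and the earlier replies, and his {\em size} is the total size of these circuits. He {\em solves $(\mathrm T_b)$ in $c$ rounds} if he wins within $c$ rounds whatever $x$ and the replies are.
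\begin{quote}
(H) \em For all $c,d\in\N$ there is $n_0$ such that for $n\ge n_0$ and $b\notin\im(g)$ of length $n{+}1$, no student of size $<n^d$ solves $(\mathrm T_b)$ in $c$ rounds.
\end{quote}

Kraj\'i\v{c}ek \cite{krajml} proved (H) for a Nisan-Wigderson generator built from a sufficiently secure one-way permutation, and inferred that local witness models exist. He also constructed Boolean valued ones \cite{kraforce,krapseudo}. These models are cofinal extensions of cuts in models of true arithmetic. The main result of \cite{hm} gives end extensions instead. Here and below, $M$ is an arbitrary elementary extension of $\N$.

\begin{thm}[Heil and M\"uller {\cite[Theorem 2]{hm}}]\label{thm:main}
Let $g$ be a generator with bitgraph in $\NP$ for which \textup{(H)} holds, and let $R\in\NP$ be infinite. Then $M$ has a proper 1-elementary end extension that is a local witness model for $g$ and $R$.
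\end{thm}

The proof in \cite{hm} has three parts. The first constructs a uniformly d-selective ultrafilter by a recursion inside $M$ that is repeated for every formula. The second shows that such an ultrafilter is definable, is therefore closed under pseudo-finite intersections, and therefore gives an end extension. The third codes students and their compositions, takes a pseudo-intersection of the sets on which they fail, and uses it to find the model inside a definable ultrapower.

\paragraph{Leftmost plays}
Our proof uses a single student, who asks all polynomial time questions in turn. By (H), the teacher can survive any given number $c$ of rounds against him (Lemma~\ref{lem:plays}). Among the plays in which she does, we take the leftmost one in a lexicographic order. Longer plays are more constrained, so the leftmost play moves only to the right as $c$ grows. Hence each question is eventually constant or tends to infinity (Lemma~\ref{lem:left}). Now let $c$ be an element above $M$ in any elementary extension. The questions asked in the rounds $r\in M$ form the desired model (Theorem~\ref{thm:any}).

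Each of the two lemmas has a proof of a few lines. There are no ultrafilters, no compositions of students and no iteration over formulas. Nor do we appeal to a witnessing theorem or to a theorem on the existence of end extensions.

Since the argument works inside {\em every} non-cofinal elementary extension of $M$, it also gives the refinement \cite[Theorem 17]{hm} about minimal extensions (Corollary~\ref{cor:min}). The variant for uniform students \cite[Corollary 21]{hm} follows too (Corollary~\ref{cor:unif}).

The ingredients have a history. Listing all polynomial time functions with repetitions and forming the structure of their values is the method of the model-theoretic proof of the KPT theorem \cite{kpt} (see \cite[Section 7.4]{krabuch}). Kraj\'i\v{c}ek \cite{krapseudo} defeats a nonstandard number of students at once by overspill. From \cite{hm} we take the idea to make all definitions in $\N$ and then let the codes of algorithms range over $M$. Lemma~\ref{lem:left} is a form of the leftmost branch argument known from K\"onig's lemma and the arithmetized completeness theorem (see \cite{kaye}), and the use of such definable limits to build extensions goes back to Skolem \cite{skolem} and to MacDowell and Specker \cite{ms}. What we add is the observation that one lexicographic minimization within the KPT construction already yields an end extension.

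\section{Preliminaries}

We use polynomial time codings of tuples $\langle x,y\rangle$, $\langle x,y,z\rangle$ and of finite sequences; the former are bijective. The entries of the sequence coded by $s$ are $(s)_0,(s)_1,\ldots$, and entries beyond its length are $0$.

Unless we say otherwise, {\em definable} means definable in $\N$. A sequence of sets $P_c$ is definable if the relation $s\in P_c$ is. The definition of a set or function can be read in any elementary extension of $\N$, and we keep the same notation there.

No assumption is made on the cardinality or cofinality of $M$, and $M=\N$ is allowed. An element of an extension $N\supseteq M$ is {\em above} $M$ if it is greater than all elements of $M$. We call $N$ an {\em end extension} if all elements of $N\setminus M$ are above $M$. We call it {\em 1-elementary} if all universal sentences with parameters from $M$ that hold in $M$ hold in $N$; if also $N\neq M$, we write $M\prec_1N$.

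\section{Leftmost choices}

The following lemma is all we need in order to get an end extension.

\begin{lem}\label{lem:left}
Let $P_0\supseteq P_1\supseteq\cdots$ be a definable sequence of non-empty subsets of $\N$, and let $f:\N^2\to\N$ be definable. Then there is a definable function $c\mapsto p_c\in P_c$ such that, for every $r\in\N$, the sequence $(f(r,p_c))_{c\in\N}$ is eventually constant or tends to infinity.
\end{lem}

\begin{proof}
Let $\pi_k(s)$ be the binary word of length $k$ that has a $1$ at position $\langle r,a\rangle<k$ if and only if $f(r,s)=a$. Order words of equal length lexicographically. Among the $s\in P_c$ that minimize $\pi_c(s)$, let $p_c$ be the smallest. This is a first-order definition.

Since $p_{c+1}\in P_c$, we have $\pi_c(p_c)\le\pi_c(p_{c+1})$. Passing to prefixes,
$$
\pi_k(p_k)\le\pi_k(p_{k+1})\le\pi_k(p_{k+2})\le\cdots
$$
for every $k$. There are finitely many words of length $k$, so this sequence is eventually constant. Thus, for all $r$ and $a$, the equation $f(r,p_c)=a$ is true for all large $c$ or false for all large~$c$. Fix $r$. If the first case occurs for some $a$, then $f(r,p_c)$ is eventually constant. Otherwise it takes each value only finitely often, so it tends to infinity.
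\end{proof}

\section{Local witness models}\label{sec:lwm}

Let $R\in\NP$ and let $g$ be a generator with bitgraph in $\NP$. We use the formalization of \cite{hm}. Fix any $\PV$-terms $t_R,t_g$ and quantifier-free $\PV$-formulas $V_R,V_g$ such that the formulas
\begin{align*}
W_R(y,w)\ &:=\ w<t_R(y)\wedge V_R(y,w),\\
W_g(x,y,i,v)\ &:=\ v<t_g(x)\wedge V_g(\langle x,i,\bit(y,i)\rangle,v)
\end{align*}
describe the $\NP$-witnesses. That is, in $\N$, the formula $\exists w\,W_R(y,w)$ is equivalent to $y\in R$, and for $i\le|x|$ the formula $\exists v\,W_g(x,y,i,v)$ is equivalent to $\bit(g(x),i)=\bit(y,i)$. In $(\mathrm T_b)$, the teacher may reply to $i$ with any $v$ such that $W_g(x,b,i,v)$. Set
$$
\text{``}g(x)\in R\text{''}\ :=\ \exists y{<}2^{|x|+1}\ \exists w\ \forall i{\le}|x|\ \exists v\ \big(W_g(x,y,i,v)\wedge W_R(y,w)\big).
$$

\subsection{Proof of Theorem~\ref{thm:main}}

A {\em query} is a polynomial time function $q:\N\to\N$ such that, for some $k\in\N$, the value $q(s)$ depends only on $(s)_0,\ldots,(s)_k$. Using clocked Turing machines, list the unary polynomial time functions as $f_0,f_1,\ldots$, each infinitely often. Let $q_r(s)$ be the value of $f_r$ on the code of $((s)_0,\ldots,(s)_r)$. Then $q_r$ is a query. Conversely, every query $q$ is some $q_r$: take $r\ge k$ with $f_r=q$. The function $(r,s)\mapsto q_r(s)$ is computable, hence definable.

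\begin{df}
A number $s$ with $(s)_0=\langle x,b,w\rangle$ is a {\em $c$-play} if
\begin{enumerate}\itemsep=0pt
\item[(a)] $c<b$ and $|b|=|x|{+}1$ and $W_R(b,w)$;
\item[(b)] for all $r<c$: if $q_r(s)\le|x|$, then $W_g(x,b,q_r(s),(s)_{r+1})$.
\end{enumerate}
\end{df}

Let $P_c$ be the set of $c$-plays. This is a definable sequence with $P_0\supseteq P_1\supseteq\cdots$.

\begin{lem}\label{lem:plays}
If $R$ is infinite and $g$ satisfies \textup{(H)}, then $P_c\neq\emptyset$ for all $c\in\N$.
\end{lem}

\begin{proof}
Fix $c$. Given $b\in R$ of length $n{+}1\ge 3$ and $w$ with $W_R(b,w)$, consider the following student. On input $x$ of length $n$, and after replies $v_0,\ldots,v_{r-1}$ where $r<c$, he names $\min\{q_r(s),n\}$ for the code $s$ of $(\langle x,b,w\rangle,v_0,\ldots,v_{r-1})$. The $c$ functions $q_r$ run in polynomial time, and $b$, $w$ and the replies have length polynomial in $n$. So, with $b$ and $w$ hardwired, the student has size $<n^d$ for some $d$ independent of $n,b,w$.

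Take $n_0$ for $c,d$ from (H). As $R$ is infinite, we can choose $b$ with $b>c$ and $n\ge n_0$. Then there is $x$ of length $n$ on which the teacher can reply in all $c$ rounds, say with $v_0,\ldots,v_{c-1}$. Indeed, if $b\notin\im(g)$, this holds by (H), and otherwise any $x$ with $g(x)=b$ will do. Since $q_r$ reads only the entries $0,\ldots,r$, the code of $(\langle x,b,w\rangle,v_0,\ldots,v_{c-1})$ is a $c$-play.
\end{proof}

By compactness, $M$ has an elementary extension with an element above $M$. So Theorem~\ref{thm:main} is a consequence of the next statement.

\begin{thm}\label{thm:any}
Let $g,R$ be as in Theorem~\ref{thm:main}, and let $M^*$ be any elementary extension of $M$ with an element above $M$. Then there is a local witness model $N$ for $g$ and $R$ that is an end extension of $M$ and satisfies $M\prec_1N\subseteq M^*$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:plays}, we can apply Lemma~\ref{lem:left} to the sets $P_c$ and $f(r,s):=q_r(s)$. Let $c\mapsto p_c$ be the resulting function. Choose $e\in M^*$ above $M$. In $M^*$, the element $p:=p_e$ is an $e$-play. Write $(p)_0=\langle x,b,w\rangle$ and put
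$$
N:=\{q_r(p)\mid r\in M\}\subseteq M^*.
$$

{\em $N$ is a substructure and $M\prec_1N$.} Constant functions and the functions $s\mapsto(s)_a$ are queries, and a $\PV$-function $h$ applied to queries gives a query. So $\N$, and hence $M$, satisfies
\begin{gather*}
\forall a\,\exists r\,\forall s\ \ q_r(s)=a,\qquad\qquad
\forall a\,\exists r\,\forall s\ \ q_r(s)=(s)_a,\\
\forall r_1\cdots\forall r_k\,\exists r\,\forall s\ \ q_r(s)=h(q_{r_1}(s),\ldots,q_{r_k}(s)).
\end{gather*}
Given $a$ or $r_1,\ldots,r_k$ in $M$, choose $r$ in $M$. The identity then holds for all $s\in M^*$, in particular for $s=p$. Thus $N$ contains $M$, contains $(p)_a$ for all $a\in M$, and is closed under $\PV$-functions. In particular, $x,b,w\in N$. By (a) we have $b>e$, so $N\neq M$. Universal sentences true in $M$ hold in $M^*$ and hence in its substructure $N$. Therefore $M\prec_1N$ and $N\models\forall\PV$.

\medskip

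{\em $N$ satisfies \textup{``}$g(x)\in R$\textup{''}.} Quantifier-free formulas are absolute between $N$ and $M^*$. So, by~(a), $N$ satisfies $b<2^{|x|+1}$ and $W_R(b,w)$. Let $i\in N$ with $i\le|x|$. Then $i=q_r(p)$ for some $r\in M$. As $r<e$, (b) gives $W_g(x,b,i,(p)_{r+1})$, and $(p)_{r+1}\in N$.

\medskip

{\em $N$ is an end extension of $M$.} Let $r\in M$. The conclusion of Lemma~\ref{lem:left} is first-order, so $M$ satisfies
$$
\exists a\,\exists m\,\forall c{\ge}m\ \ q_r(p_c)=a
\qquad\text{or}\qquad
\forall a\,\exists m\,\forall c{\ge}m\ \ q_r(p_c)>a.
$$
For $a,m\in M$, the part starting with $\forall c$ transfers to $M^*$, where it applies to $c=e$. So $q_r(p)$ lies in $M$ in the first case, and above $M$ in the second.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{First corollary}

An elementary extension $M^*$ of $M$ is {\em minimal} if no elementary substructure of $M^*$ lies strictly between $M$ and $M^*$. It is {\em conservative} if, whenever $X\subseteq M^*$ is definable in $M^*$ with parameters, $X\cap M$ is definable in $M$ with parameters.

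\begin{cor}[{\cite[Theorem 17]{hm}}]\label{cor:min}
For $g,R$ as in Theorem~\ref{thm:main}, some proper, conservative, minimal elementary end extension $M^*$ of $M$ has a substructure $N\succ_1M$ that is a local witness model for $g$ and $R$.
\end{cor}

By Theorem~\ref{thm:any}, every such $M^*$ will do. That one exists is a classical theorem unrelated to $g$ and $R$. To keep this note self-contained, we derive it from Lemma~\ref{lem:left} along the usual lines.

\begin{prop}[Gaifman \cite{gaif}]
$M$ has a proper, conservative, minimal elementary end extension.
\end{prop}

\begin{proof}
Call $Y\subseteq\N$ {\em good} for $f:\N^2\to\N$ if, for every $a$, the function $f(a,\cdot)$ is constant or strictly increasing on a tail of $Y$. If $f$ is definable, then every infinite definable $X$ has an infinite definable subset that is good for $f$. To see this, apply Lemma~\ref{lem:left} to $f$ and the sets $\{s\in X\mid s\ge c\}$. The set $A$ of those $a$ for which $f(a,p_c)$ tends to infinity is definable. Let $c_0:=0$, and let $c_{k+1}$ be the least $c>c_k$ with $p_c>p_{c_k}$ and $f(a,p_c)>f(a,p_{c_k})$ for all $a\le k$ in~$A$. Then $\{p_{c_k}\mid k\in\N\}$ is as required.

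List the definable binary functions as $h_0,h_1,\ldots$, and choose infinite definable sets $X_0\supseteq X_1\supseteq\cdots$ with $X_j$ good for $h_j$. By compactness, some $K\succeq M$ has an element $e$ above $M$ that belongs to every $X_j$. The set
$$
M^*:=\{h_j(a,e)\mid j\in\N,\ a\in M\}
$$
contains $M\cup\{e\}$. By pairing, it is closed under definable functions, including those that choose least witnesses. Hence $M\prec M^*\preceq K$.

Consider $u=h_j(a,e)$ with $a\in M$. For some $m\in M$, the function $h_j(a,\cdot)$ is constant or strictly increasing on $\{z\in X_j\mid z\ge m\}$, in $M$ and hence in $M^*$. In the first case $u\in M$. In the second case the values on this set are unbounded in $M$, so $u$ is above $M$; moreover, $e$ is definable from $u,a,m$. Thus $M^*$ is a minimal end extension.

Finally, a set definable in $M^*$ with parameters is defined by a formula $\varphi(y,a,e)$ with $a\in M$. Choose $j$ so that $h_j(\langle y,a\rangle,z)$ is the truth value of $\varphi(y,a,z)$. For this function only the first case occurs. So $y\in M$ satisfies $\varphi(y,a,e)$ in $M^*$ if and only if, in $M$, $\varphi(y,a,z)$ holds for all large $z\in X_j$. Thus $M^*$ is conservative.
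\end{proof}

\subsection{Second corollary}

Heil and M\"uller also consider students whose moves are computed from $x$ and the earlier replies by a polynomial time algorithm. Their assumption (uH) says that for each such student and each $c$, there are only finitely many $b\notin\im(g)$ for which he solves $(\mathrm T_b)$ in $c$ rounds. They call $R$ {\em feasibly infinite} if $\forall\PV$ proves $\forall z\exists y\exists w\,(z<y\wedge W_R(y,w))$.

\begin{cor}[cf.~{\cite[Corollary 21]{hm}}]\label{cor:unif}
For feasibly infinite $R\in\NP$, Theorems~\ref{thm:main} and~\ref{thm:any} and Corollary~\ref{cor:min} hold with \textup{(uH)} in place of \textup{(H)}.
\end{cor}

\begin{proof}
We used (H) only in Lemma~\ref{lem:plays}, where the student is uniform except for $b$ and $w$. These can now be computed, by the same search as in \cite{hm}. Herbrand's theorem gives $\beta,\omega\in\PV$ with $z<\beta(z)$ and $W_R(\beta(z),\omega(z))$ for all $z\in\N$. On an input of length $n$, the student looks for the least $k\le n$ with $|\beta(2^k{-}1)|=n{+}1$. If there is one, he proceeds as before with $b:=\beta(2^k{-}1)$ and $w:=\omega(2^k{-}1)$; otherwise he always names $0$. For fixed $c$ this takes polynomial time. Since $|\beta(2^k{-}1)|>k$ for all $k$, the search succeeds for infinitely many $n$. For a large enough such~$n$, the proof of Lemma~\ref{lem:plays} gives a $c$-play from (uH).
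\end{proof}

\section{Conclusion}

The two requirements in Theorem~\ref{thm:main} can be met separately. Hardness supplies plays of every length, and any play whose length is above $M$ gives a local witness model. Choosing the play leftmost makes this model an end extension, by an argument that involves no complexity theory. We have not touched the ultrafilter theory of \cite{hm}, which has its own interest, or the result there that treats all $R$ at once under a stronger hypothesis.

\paragraph{Questions}
The central problem remains the one raised in \cite{krajml,hm}: to find local witness models that satisfy sharply bounded collection for quantifier-free formulas. Such a model would show $R\cap\im(g)\neq\emptyset$ (see \cite[Remark 16]{hm}). Our model $N$ receives the witnesses $(p)_{r+1}$ one at a time. Is there a choice of the play $p$ for which a single element of $N$ lists witnesses for all $i\le|x|$ in $N$?

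\begin{thebibliography}{99}\itemsep=0pt

\bibitem{abrw} M.~Alekhnovich, E.~Ben-Sasson, A.~A.~Razborov and A.~Wigderson. Pseudorandom generators in propositional proof complexity. {\em SIAM Journal on Computing} 34(1):67--88, 2004.

\bibitem{cook} S.~A.~Cook. Feasibly constructive proofs and the propositional calculus. {\em Proceedings of the 7th ACM Symposium on Theory of Computing}, pp.~83--97, 1975.

\bibitem{gaif} H.~Gaifman. Models and types of Peano's arithmetic. {\em Annals of Mathematical Logic} 9:223--306, 1976.

\bibitem{hm} J.~Heil and M.~M\"uller. Nonstandard combinatorial ultrafilters and a new local witness model. arXiv preprint, October 2026.

\bibitem{kaye} R.~Kaye. {\em Models of Peano Arithmetic}. Oxford Logic Guides 15, Oxford University Press, 1991.

\bibitem{krabuch} J.~Kraj\'i\v{c}ek. {\em Bounded Arithmetic, Propositional Logic, and Complexity Theory}. Cambridge University Press, 1995.

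\bibitem{krawphp} J.~Kraj\'i\v{c}ek. On the weak pigeonhole principle. {\em Fundamenta Mathematicae} 170:123--140, 2001.

\bibitem{kraforce} J.~Kraj\'i\v{c}ek. {\em Forcing with Random Variables and Proof Complexity}. London Mathematical Society Lecture Note Series 382, Cambridge University Press, 2011.

\bibitem{krajml} J.~Kraj\'i\v{c}ek. On the proof complexity of the Nisan-Wigderson generator based on a hard $\NP\cap\coNP$ function. {\em Journal of Mathematical Logic} 11(1):11--27, 2011.

\bibitem{krapseudo} J.~Kraj\'i\v{c}ek. Pseudo-finite hard instances for a student-teacher game with a Nisan-Wigderson generator. {\em Logical Methods in Computer Science} 8(3:09):1--8, 2012.

\bibitem{krapcg} J.~Kraj\'i\v{c}ek. {\em Proof Complexity Generators}. Cambridge University Press, 2025.

\bibitem{kpt} J.~Kraj\'i\v{c}ek, P.~Pudl\'ak and G.~Takeuti. Bounded arithmetic and the polynomial hierarchy. {\em Annals of Pure and Applied Logic} 52:143--153, 1991.

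\bibitem{ms} R.~MacDowell and E.~Specker. Modelle der Arithmetik. In {\em Infinitistic Methods} (Warsaw 1959), pp.~257--263, Pergamon Press, 1961.

\bibitem{skolem} T.~Skolem. \"Uber die Nicht-charakterisierbarkeit der Zahlenreihe mittels endlich oder abz\"ahlbar unendlich vieler Aussagen mit ausschliesslich Zahlenvariablen. {\em Fundamenta Mathematicae} 23:150--161, 1934.

\end{thebibliography}

\end{document}
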